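\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx,array}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\kbar}{\bar k}
\newcommand{\Ehat}{\widehat E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bigO}{\mathcal O}
\newcommand{\ER}{\mathrm{ER}}

\title{\bfseries Affine Splitting Without Covariance Bounds:\\
A Short Proof for Non-Adaptive Learning of\\ Erd\H{o}s--R\'enyi Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-detecting query asks whether a chosen set of vertices spans an edge of a hidden graph. Ta recently proved that an Erd\H{o}s--R\'enyi graph with $n$ vertices and $\kbar$ expected edges, where $\kbar\to\infty$ and $\kbar=o(n^2)$, can be learned with high probability from $\bigO(\kbar\log n)$ non-adaptive queries in $\bigO(\kbar\log n)$ decoding time. The main technical part of that proof bounds the correlations between the candidate pairs examined by the decoder. We prove the same theorem, for the same design, decoder and parameters, without any such bound. The decoder runs in $\Theta(\log n)$ stages that use independent queries, and averaging over these stages already concentrates its running time, however the candidates within a stage are correlated. All we need from a stage is that each single false candidate survives it with probability at most $1/64$.
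\end{abstract}

\section{Introduction}
\label{sec:introduction}

In graph learning with \emph{edge-detecting queries}, the vertices of a graph are known and its edges are hidden. The learner submits sets of vertices and is told, for each set, whether it spans an edge. An adaptive learner finds $k$ edges on $n$ vertices with $\bigO(k\log n)$ queries~\cite{AC08}. A \emph{non-adaptive} learner must submit all its sets at once, and for worst-case graphs this is much more expensive~\cite{AB19}.

Random graphs avoid this cost. Let $G\sim\ER(n,q)$ and $\kbar=q\binom n2$. When $\kbar$ grows polynomially in $n$, Li, Fresacher and Scarlett~\cite{LFS19} showed that $\bigO(\kbar\log n)$ non-adaptive queries suffice, with a decoder that takes at least quadratic time. Ta and Scarlett~\cite{TS25} reduced the decoding time to $\bigO(\kbar^{1+\delta}\log n)$ for each fixed $\delta>0$. Ta~\cite{Ta26} then reached $\bigO(\kbar\log n)$, over a wider range of $\kbar$, with a scheme called \emph{affine splitting}. We give a short proof of this last result.

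\paragraph{Challenges.}
The decoder keeps a list of candidate pairs of vertex blocks. It alternately prunes the list and splits the blocks, and its running time is proportional to the total length of the lists. The difficulty is to bound this total with probability $1-o(1)$, and not only in expectation. All candidates of a stage are checked against one family of queries, so their survival events are dependent. In~\cite{Ta26} this is handled by showing that any two false candidates have covariance $\bigO(\kbar^{-1/2})$, which takes a study of the joint law of two random queries. We show that this step can be omitted.

\subsection{Main Result and Contributions}

We prove Theorem~1 of~\cite{Ta26}, which appears below as Theorem~\ref{thm:main}.
\begin{quote}
\textbf{Main result.} If $\kbar\to\infty$ and $\kbar=o(n^2)$, then affine splitting makes $\bigO(\kbar\log n)$ non-adaptive queries and, with probability $1-o(1)$, outputs the edge set of $G\sim\ER(n,q)$ in time $\bigO(\kbar\log n)$.
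\end{quote}
The statement and the algorithms are Ta's. Our contribution is to the proof, in two places.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item \emph{No joint survival probabilities.} The only probability we compute for a query family is that one fixed pair survives it. The covariance analysis is replaced by the observation that a stage cannot have more survivors than candidates.
\item \emph{One tail bound for the graph.} We bound the edges inside blocks one level at a time, using a binomial tail bound and Markov's inequality. This replaces a weighted Bernstein argument. It also bounds the contribution of each single level, which~(i) requires.
\end{enumerate}
Table~\ref{tab:comparison} compares the two proofs. No result of~\cite{Ta26} is used as a black box.

\begin{table}[!htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{|l|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}p{4.4cm}|}
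\hline
\textbf{Step} & \textbf{In \cite{Ta26}} & \textbf{Here}\\
\hline
Typical graphs & Chernoff bounds, a union bound over the blocks of all levels, and Bernstein's inequality (Appendix~A) & One binomial tail bound and Markov's inequality (Lemma~\ref{lem:typical})\\
\hline
One candidate & Union bound over edges (Propositions 1 and 3, Lemma 2) & The same union bound (Lemma~\ref{lem:survival})\\
\hline
Two candidates & Joint collision laws, a separation event and a product inequality (Propositions 2 and 4--6, Lemma 3, Corollary 1, Appendix~B) & Not needed\\
\hline
Total work & Summed first and second moments, then Chebyshev's inequality (Lemmas 4--6, Theorem 2) & A short induction, then Chebyshev's inequality (Lemma~\ref{lem:workload})\\
\hline
\end{tabularx}
\caption{The ingredients of the two proofs.}
\label{tab:comparison}
\end{table}

\subsection{Related Work}

\emph{Splitting decoders.}
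Non-adaptive binary splitting was introduced for group testing by Price and Scarlett~\cite{PS20} and by Cheraghchi and Nakos~\cite{CN20}. In that setting false candidates can be made to survive independently, and the work can be bounded through the total progeny of a branching process~\cite{PS20,WGG24}. The block hierarchy and refinement rule for graphs come from~\cite{TS25}, where the candidate lists are controlled level by level. Random hypergraphs are treated in~\cite{ART25,PT26}.

\emph{Workload analysis.}
The closest work is~\cite{Ta26}, and we keep its outline. From it we take the conditioning on a typical graph, the cutoff level beyond which no block spans an edge, the union bound for one candidate, the centering of the survivor counts before applying Chebyshev's inequality, and the argument for exact recovery. Our $L^2$ induction is the usual moment argument for random linear recurrences $Z_{t+1}=\theta_tZ_t+B_t$; see~\cite{Kes73,Ver79} for that theory. What is new is the observation that this argument makes the covariance bound unnecessary.

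\subsection{Technical Overview}

\emph{One stage.}
Suppose that $Z_t$ candidates enter stage $t$ and that $X_t$ false ones survive. Each false candidate survives with probability at most $1/64$, and $X_t\le Z_t$. These two facts alone give $\Ex[X_t^2]\le\Ex[Z_t^2]/64$, so pruning divides the $L^2$ norm by $8$. Splitting multiplies it by at most $6$. Since $6<8$, the $L^2$ norm of every $Z_t$ is at most a constant times $\beta$, where $\beta$ bounds the length of the first list and the number of true candidates in any one stage.

\emph{All stages.}
The $\bigO(\log n)$ stages use independent queries, so the fluctuations of the $X_t$ about their conditional means are orthogonal. Their sum is therefore of order $\beta\sqrt{\log n}$. For a typical graph we can take $\beta=o(\kbar\sqrt{\log n})$, and then this sum is negligible compared with $\kbar\log n$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and defines typical graphs. Section~\ref{sec:design} recalls the algorithms, and Section~\ref{sec:analysis} analyzes them. Appendix~\ref{app:typical} shows that a random graph is typical.

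\section{Problem Setup and Preliminaries}
\label{sec:prelim}

Logarithms have base $2$, and $\|X\|:=(\Ex[X^2])^{1/2}$. In $G=([n],E)\sim\ER(n,q)$, the pairs of vertices are edges independently with probability $q$, and $\kbar:=q\binom n2$. A set of vertices \emph{meets} an edge if it contains at least one endpoint, and \emph{spans} it if it contains both. A query is a set of vertices, and it is \emph{positive} if it spans an edge. Since $\kbar\to\infty$, we assume $\kbar>1$ throughout.

\subsection{Mathematical and Computational Assumptions}
\label{sec:assumptions}

The machine model is that of~\cite{Ta26}: a word RAM with $\Theta(\log n)$-bit words, in which the design and the outcomes are already stored. Reading a coefficient or an outcome takes constant time. So does an operation in the field $\F_p$, with inverses read from a stored table. Sets of pairs allow insertion, deletion and lookup in constant amortized time, and can be listed or copied in linear time.

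If $n$ is not a power of two, the scheme adds isolated vertices up to the next power of two and redefines $n$ and $\kbar=q\binom n2$ accordingly. This affects no outcome and changes $\kbar\log n$ by at most a constant factor. We use only one property of the distribution of $G$: the number of edges among any $m$ fixed pairs is binomial with mean at most $qm$. Padding preserves this property, so we may take $n$ to be a power of two.

\subsection{Levels and Blocks}

Let $g_0$ be the power of two with $\sqrt{\kbar}\le g_0<2\sqrt{\kbar}$, so that $2\le g_0\le n$. Put $L:=\log(n/g_0)$ and $g_j:=2^jg_0$. \emph{Level} $j\in\{0,\ldots,L\}$ is the partition of $[n]$ into $g_j$ intervals of equal length, called \emph{blocks}. For $j<L$, each block of level $j$ is the union of two \emph{children} at level $j+1$. The blocks of level $L$ are single vertices.

An edge is \emph{internal} at level $j$ if one block of that level spans it. A pair $\{u,v\}$ of distinct blocks of a level is \emph{defective} if $u\cup v$ spans an edge. Let $H_j$ and $D_j$ be the numbers of internal edges and of defective pairs at level $j$. An internal edge makes fewer than $g_j$ pairs defective, and any other edge makes exactly one pair defective. Hence
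\begin{equation}
D_j\le|E|+g_jH_j,\qquad D_L=|E|.
\label{eq:D}
\end{equation}

\subsection{Typical Graphs}

Set $\omega:=(\log n)^{1/5}$.

\begin{definition}
\label{def:typical}
A graph on $[n]$ is \emph{typical} if
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item each block of level $0$ meets at most $12\sqrt{\kbar}$ edges, and $H_0\le6\sqrt{\kbar}$;
\item $H_j\le6\kbar/g_j+\omega$ for every level $j$;
\item $H_j=0$ for every level $j$ with $g_j>\kbar\omega$.
\end{enumerate}
\end{definition}

The levels are nested, so both bounds in~(i) hold at every level. Also, (i) gives $|E|\le12\sqrt{\kbar}\,g_0\le24\kbar$. By~\eqref{eq:D}, a typical graph therefore satisfies
\begin{equation}
D_j\le
\begin{cases}
30\kbar+\omega g_j,&g_j\le\kbar\omega,\\
24\kbar,&g_j>\kbar\omega\text{ or }j=L.
\end{cases}
\label{eq:D-typical}
\end{equation}

\begin{lemma}
\label{lem:typical}
The graph $G\sim\ER(n,q)$ is typical with probability $1-o(1)$.
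\end{lemma}

The proof is in Appendix~\ref{app:typical}.

\section{Affine Splitting Approach for Graph Learning}
\label{sec:design}

This section restates the two algorithms of~\cite{Ta26}. Let $C_1:=2000$, let $p$ be the least prime with $p\ge C_1\sqrt{\kbar}$, and let $R:=\log n$. There are $M:=L+R\le2\log n$ \emph{stages}, and stage $t\in\{0,\ldots,M-1\}$ works with the blocks of level $\min\{t,L\}$. The last $R$ stages work with single vertices and are called the \emph{final rounds}.

\subsection{Testing Procedure}

\begin{algo}[Test design]
\label{alg:test}
Independently for each stage $t$ and each of its blocks $u$, draw $(a_u,b_u)$ uniformly from $\F_p^2$. For each stage and each point $(r,s)\in\F_p^2$, make the query
\[
Q_{r,s}:=\bigcup_{u\,:\,a_ur+b_u=s}u.
\]
\end{algo}

Thus each block receives a random line in $\F_p^2$ and joins the queries indexed by the points of that line. We write $\cA_t$ for the coefficients drawn at stage $t$.

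\subsection{Decoding Procedure}

If $a_u\ne a_v$, the lines of $u$ and $v$ cross at the single point given by
\begin{equation}
r=(b_v-b_u)(a_u-a_v)^{-1},\qquad s=a_ur+b_u,
\label{eq:cross}
\end{equation}
and the query $Q_{r,s}$ contains $u\cup v$. The pair $\{u,v\}$ \emph{passes} stage $t$ if $a_u=a_v$ or if this query is positive. Passing is defined for every pair of distinct blocks of the stage. It depends only on $G$ and $\cA_t$, and it can be checked in constant time. Defective pairs always pass.

\begin{algo}[Decoder]
\label{alg:decoder}
Let $\PD_0$ be the set of all pairs of distinct blocks of level $0$. For $t=0,\ldots,M-1$, start with $\PD_{t+1}=\varnothing$, and do the following for each \emph{candidate} $\{u,v\}\in\PD_t$ that passes stage $t$.
\begin{itemize}[itemsep=1pt]
\item If $t<L$, insert into $\PD_{t+1}$ all six pairs formed from the four children of $u$ and $v$.
\item If $t\ge L$, insert $\{u,v\}$ itself.
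\end{itemize}
Output $\Ehat:=\PD_M$.
\end{algo}

Put $Z_t:=|\PD_t|$ and $W:=\sum_{t=0}^MZ_t$. In the model of Section~\ref{sec:assumptions}, the decoder runs in time $\bigO(W+M)$.

\section{Algorithmic Guarantees}
\label{sec:analysis}

\begin{theorem}[{Ta~\cite[Theorem~1]{Ta26}}]
\label{thm:main}
Suppose that $\kbar\to\infty$ and $\kbar=o(n^2)$, and run Algorithms~\ref{alg:test} and~\ref{alg:decoder} on $G\sim\ER(n,q)$ with $C_1=2000$ and $R=\log n$. Then, as $n\to\infty$:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item the queries are non-adaptive, and there are $\bigO(\kbar\log n)$ of them;
\item $\Ehat=E$ with probability $1-o(1)$;
\item the decoder runs in time $\bigO(\kbar\log n)$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

In the next two lemmas, $G$ is a fixed typical graph and only the design is random.

\subsection{One-Stage Survival}

\begin{lemma}
\label{lem:survival}
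At every stage, each non-defective pair passes with probability at most $1/64$.
\end{lemma}

\begin{proof}
Let $\{u,v\}$ be the pair. We have $a_u=a_v$ with probability $1/p$. Otherwise, condition on the lines of $u$ and $v$, which fixes the point $(r,s)$ in~\eqref{eq:cross}. Any other block $w$ joins $Q_{r,s}$ exactly when $b_w=s-a_wr$. These events are independent and have probability $1/p$ each.

Every edge has an endpoint outside $u\cup v$, because the pair is not defective. At most $24\sqrt{\kbar}+6\sqrt{\kbar}$ edges meet $u\cup v$ or are internal, and $Q_{r,s}$ spans each of these with probability $1/p$. Every other edge joins two distinct blocks other than $u$ and $v$, and so is spanned with probability $1/p^2$. By the union bound, the pair passes with probability at most
\[
\frac1p+\frac{30\sqrt{\kbar}}p+\frac{24\kbar}{p^2}
\le\frac{31}{2000}+\frac{24}{2000^2}<\frac1{64}.\qedhere
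\]
\end{proof}

\subsection{Global Analysis of the Candidate Count}

\begin{lemma}
\label{lem:workload}
We have $\Pp[W>760\,\kbar\log n]\le C/\omega$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\beta_t:=D_{\min\{t,L\}}$ be the number of defective pairs at stage $t$, and put $\beta:=31\kbar\omega^2$. The values $g_j$ that are at most $\kbar\omega$ sum to at most $2\kbar\omega$. So~\eqref{eq:D-typical} and $g_0<2\sqrt{\kbar}$ give
\begin{equation}
Z_0\le2\kbar\le\beta,\qquad \beta_t\le\beta,\qquad
\sum_{t<M}\beta_t\le30\kbar M+2\kbar\omega^2\le62\,\kbar\log n.
\label{eq:beta}
\end{equation}
Let $X_t$ be the number of non-defective candidates in $\PD_t$ that pass stage $t$. Write $\Ex_t$ for expectation conditional on $\cA_0,\ldots,\cA_{t-1}$. These coefficients determine $\PD_t$ and are independent of $\cA_t$. Lemma~\ref{lem:survival} and the definition of the decoder therefore give
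\begin{equation}
0\le X_t\le Z_t,\qquad \Ex_t[X_t]\le\frac{Z_t}{64},\qquad Z_{t+1}\le6(\beta_t+X_t).
\label{eq:facts}
\end{equation}
The rest of the proof uses only~\eqref{eq:beta} and~\eqref{eq:facts}.

\emph{Each stage is small in $L^2$.} The first two relations in~\eqref{eq:facts} give
\[
\Ex[X_t^2]\le\Ex[Z_tX_t]=\Ex\bigl[Z_t\,\Ex_t[X_t]\bigr]\le\frac{\Ex[Z_t^2]}{64},
\]
that is, $\|X_t\|\le\|Z_t\|/8$. The third relation and the triangle inequality then give $\|Z_{t+1}\|\le6\beta+\frac34\|Z_t\|$. By induction, $\|Z_t\|\le24\beta$ for all $t$, and hence $\|X_t\|\le3\beta$.

\emph{The stages average out.} Put $\Delta_t:=X_t-\Ex_t[X_t]$ and $S:=\sum_{t<M}\Delta_t$. Then $\Ex[\Delta_t^2]\le\Ex[X_t^2]\le9\beta^2$, and for $t'<t$ we have $\Ex[\Delta_{t'}\Delta_t]=\Ex[\Delta_{t'}\,\Ex_t[\Delta_t]]=0$. Thus $\Ex[S^2]\le9M\beta^2$. Since $M\le2\log n$ and $\log n=\omega^5$, Chebyshev's inequality gives
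\begin{equation}
\Pp[S>\kbar\log n]\le\frac{9M\beta^2}{(\kbar\log n)^2}\le\frac{18\cdot31^2\,\omega^4}{\log n}=\frac C\omega.
\label{eq:cheb}
\end{equation}

\emph{Summing the recursion.} By~\eqref{eq:facts}, $\sum_{t<M}X_t\le W/64+S$, and so
\[
W\le Z_0+6\sum_{t<M}(\beta_t+X_t)\le Z_0+6\sum_{t<M}\beta_t+\frac W2+6S.
\]
With~\eqref{eq:beta}, this gives $W\le748\,\kbar\log n+12S$. The lemma now follows from~\eqref{eq:cheb}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:test} makes $Mp^2$ queries and never looks at an outcome. Bertrand's postulate gives $p=\bigO(\sqrt{\kbar})$, which proves~(i). For (ii) and~(iii), Lemma~\ref{lem:typical} lets us fix a typical graph, because the bounds below are uniform over such graphs.

Let $\{x,y\}\in E$. We claim that every $\PD_t$ contains a pair whose union contains $x$ and $y$. This holds for $t=0$ because $g_0\ge2$. Such a pair is defective, so it passes stage $t$. If $t\ge L$, it is kept. If $t<L$, then $x$ and $y$ lie in at most two of its four children, so one of the six new pairs covers both. This proves the claim, and the case $t=M$ gives $E\subseteq\Ehat$.

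A non-edge belongs to $\Ehat$ only if it passes all $R$ final rounds. The rounds are independent, so by Lemma~\ref{lem:survival} this has probability at most $64^{-R}=n^{-6}$. A union bound over the non-edges gives $\Pp[\Ehat\ne E]\le n^{-4}$, which proves~(ii).

Finally, the decoder runs in time $\bigO(W+M)$, where $M\le2\log n$. Since $\omega\to\infty$, Lemma~\ref{lem:workload} proves~(iii).
\end{proof}

The proof applies unchanged to any fixed $C_1\ge2000$, and it does not use the hypothesis $\kbar=o(n^2)$. Lemma~\ref{lem:survival} looks at no more than four blocks at a time, so four-wise independent lines within each stage would suffice. The covariance bound of~\cite{Ta26} does give something that we do not recover: for a fixed typical graph, it bounds the probability of a large workload by $\bigO(\kbar^{-1/2})$, whereas Lemma~\ref{lem:workload} gives $\bigO((\log n)^{-1/5})$. Theorem~\ref{thm:main} asserts only $o(1)$, so either bound proves it.

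\begin{thebibliography}{WGG24}
\small

\bibitem[AB19]{AB19}
H.~Abasi and N.~H. Bshouty.
On learning graphs with edge-detecting queries.
In \emph{Algorithmic Learning Theory}, pages 3--30, 2019.

\bibitem[AC08]{AC08}
D.~Angluin and J.~Chen.
Learning a hidden graph using $O(\log n)$ queries per edge.
\emph{J. Comput. Syst. Sci.}, 74(4):546--556, 2008.

\bibitem[ART25]{ART25}
B.~Austhof, L.~Reyzin, and E.~Tani.
Non-adaptive learning of random hypergraphs with queries.
arXiv:2501.12771, 2025.

\bibitem[CN20]{CN20}
M.~Cheraghchi and V.~Nakos.
Combinatorial group testing and sparse recovery schemes with near-optimal decoding time.
In \emph{FOCS}, 2020.

\bibitem[Kes73]{Kes73}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.}, 131:207--248, 1973.

\bibitem[LFS19]{LFS19}
Z.~Li, M.~Fresacher, and J.~Scarlett.
Learning Erd\H{o}s--R\'enyi random graphs via edge detecting queries.
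In \emph{NeurIPS}, 2019.

\bibitem[PS20]{PS20}
E.~Price and J.~Scarlett.
A fast binary splitting approach to non-adaptive group testing.
In \emph{RANDOM}, 2020. arXiv:2006.10268.

\bibitem[PT26]{PT26}
H.~Pham and H.~Ta.
A fast hierarchical splitting approach for non-adaptive learning of random hypergraphs.
arXiv:2605.09970, 2026.

\bibitem[Ta26]{Ta26}
H.~Ta.
Non-adaptive learning of sparse Erd\H{o}s--R\'enyi graphs via affine splitting.
arXiv:2609.33704, 2026.

\bibitem[TS25]{TS25}
H.~Ta and J.~Scarlett.
A fast binary splitting approach for non-adaptive learning of Erd\H{o}s--R\'enyi graphs.
arXiv:2511.17240, 2025.

\bibitem[Ver79]{Ver79}
W.~Vervaat.
On a stochastic difference equation and a representation of non-negative infinitely divisible random variables.
\emph{Adv. Appl. Probab.}, 11:750--783, 1979.

\bibitem[WGG24]{WGG24}
H.-P. Wang, R.~Gabrys, and V.~Guruswami.
Quickly-decodable group testing with fewer tests: Price--Scarlett and Cheraghchi--Nakos's nonadaptive splitting with explicit scalars.
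arXiv:2405.16370, 2024.

\end{thebibliography}

\appendix

\section{Proof of the Typical-Graph Lemma}
\label{app:typical}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We use a standard form of the Chernoff bound. If $B$ is binomial with mean $\mu$ and $x\ge6\mu$, then
\begin{equation}
\Pp[B\ge x]\le4^{-x}\,\Ex[4^B]\le4^{-x}e^{3\mu}\le2^{-x}.
\label{eq:tail}
\end{equation}
A block of level $0$ meets at most $n(n-1)/g_0$ pairs of vertices, so on average it meets at most $2\kbar/g_0\le2\sqrt{\kbar}$ edges. The blocks of level $j$ span $g_j\binom{n/g_j}2\le\binom n2/g_j$ pairs in total, so $\Ex[H_j]\le\kbar/g_j$. In particular, $\Ex[H_0]\le\sqrt{\kbar}$.

By~\eqref{eq:tail}, condition~(i) of Definition~\ref{def:typical} fails with probability at most $2\sqrt{\kbar}\,2^{-12\sqrt{\kbar}}+2^{-6\sqrt{\kbar}}$, and condition~(ii) fails with probability at most $(L+1)2^{-\omega}\le\omega^52^{-\omega}$. By Markov's inequality, condition~(iii) fails with probability at most
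\[
\sum_{j\,:\,g_j>\kbar\omega}\frac{\kbar}{g_j}\le\frac2\omega.
\]
All three bounds tend to zero, since $\kbar\to\infty$ and $\omega\to\infty$.
\end{proof}

\end{document}
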